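\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wick}[1]{{:}#1{:}}
\newcommand{\Step}[2]{\medskip\noindent{\sc Step} #1 (#2).}
\allowdisplaybreaks

\begin{document}

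\title[Large $N$ limit of the $O(N)$ linear sigma model]{A Short Proof of the Large $N$ Limit of the Dynamical $O(N)$ Linear Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Smith, Zhu and Zhu showed that each component of the stochastic quantization of the $O(N)$ linear sigma model on $\T^2$ converges, as $N\to\infty$, to the solution of a singular mean-field SPDE. We give a short proof of their theorem, including global well-posedness of both equations and convergence in mean square. The system and its limit are treated as a single deterministic equation. Its nonlinearity is locally Lipschitz from $H^{1/2}$ to $H^{-1/2}$, with a constant controlled by the basic energy bound. The argument works under weaker assumptions on the initial data and gives the rate $N^{-1/2}$ in probability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

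\section{Introduction}

Let $\LL=\partial_t-\Delta+m$ with $m\geq0$, and let $(\xi_i)_{i\geq1}$ be independent space-time white noises on $\R\times\T^2$, defined on a probability space $(\Omega,\mathcal F,\PP)$. This paper concerns the system
\begin{equation}\label{eq:Phi}
\LL\Phi_i^N=-\frac1N\sum_{j=1}^N\Wick{(\Phi_j^N)^2\Phi_i^N}+\xi_i,\qquad \Phi_i^N(0)=\phi_i^N,\qquad 1\leq i\leq N.
\end{equation}
It is the Langevin dynamics of the $O(N)$ linear sigma model, the Euclidean field theory of an $\R^N$-valued field with an interaction proportional to $N^{-1}|\Phi|^4$. Throughout, the collection of all initial data is independent of the noises.

Solutions are understood in the sense of Da Prato and Debussche \cite{DD03}. Let $Z_i$ be the stationary solution of $\LL Z_i=\xi_i$ (see Section~\ref{sec:ren} for $m=0$), and put $S_t=e^{t(\Delta-m)}$. Dropping the superscript $N$, we write
\[
\Phi_i=Z_i+U_i,\qquad U_i=h_i+Y_i,\qquad h_i(t)=S_t(\phi_i-Z_i(0)),
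\]
and ask that $Y_i(0)=0$ and
\begin{equation}\label{eq:Y}
\LL Y_i=-\frac1N\sum_{j=1}^N\Big(U_iU_j^2+U_j^2Z_i+2U_iU_jZ_j+U_i\,\Wick{Z_j^2}+2U_j\,\Wick{Z_iZ_j}+\Wick{Z_iZ_j^2}\Big).
\end{equation}
If the components decorrelate as $N\to\infty$, the average over $j$ should turn into an expectation. This leads to the mean-field SPDE
\begin{equation}\label{eq:Psi}
\LL\Psi_i=-\E[\Psi_i^2-Z_i^2]\,\Psi_i+\xi_i,\qquad\Psi_i(0)=\psi_i,
\end{equation}
whose precise meaning is recalled in Section~\ref{sec:mf}. Our aim is a short proof of the following result of Shen, Smith, Zhu and Zhu \cite[Theorem~1.1]{SSZZ}, who stated it for small $\kappa$. The H\"older--Besov spaces $\bC^\alpha$ are recalled in Appendix~\ref{sec:not}.

\begin{theorem}[Large $N$ limit of the dynamics]\label{th:main}
Fix $\kappa\in(0,\frac12)$. Let $\phi_i^N$ and $\psi_i$ be random elements of $\bC^{-\kappa}$ with moments of every order, the $\psi_i$ being i.i.d. Suppose that for every $p>1$, as $N\to\infty$,
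\[
\E\|\phi_i^N-\psi_i\|_{\bC^{-\kappa}}^p\to0\ \text{ for each }i,\qquad
\frac1N\sum_{j=1}^N\|\phi_j^N-\psi_j\|_{\bC^{-\kappa}}^p\to0\ \text{ in probability}.
\]
Then \eqref{eq:Phi} and \eqref{eq:Psi} have unique global solutions, and $\Phi_i^N\to\Psi_i$ in probability in $C([0,T];\bC^{-1})$ for every $i$ and $T>0$. If moreover $(\phi_j^N,\psi_j)_{j=1}^N$ is exchangeable for each $N$, then
\begin{equation}\label{eq:ms}
\lim_{N\to\infty}\E\|\Phi_i^N(t)-\Psi_i(t)\|_{L^2}^2=0\qquad\text{for every }t>0.
\end{equation}
\end{theorem}

We deduce this from Theorem~\ref{th:conv}, which also contains the more general \cite[Theorem~4.1]{SSZZ} and is quantitative. For instance, if $\phi_i^N=\psi_i$, the random variables $\sqrt N\sup_{t\leq T}\|\Phi_i^N(t)-\Psi_i(t)\|_{L^2}$ are tight. The only SPDE result that we quote is the existence of the Wick powers of $Z_i$, which is already needed to write down \eqref{eq:Y}.

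The proof in \cite{SSZZ} has three parts. The first is an energy bound for \eqref{eq:Y}. The second is a separate theory for \eqref{eq:Psi}, made of a fixed point argument in H\"older spaces, an $L^2$ estimate, an $L^p$ estimate and a Schauder estimate. The third is a term-by-term energy estimate for the difference. It is carried out for the average over the components, adapted to a single component, and then extended to unequal initial data. Most of this can be avoided, for three reasons.

First, \eqref{eq:Y} and \eqref{eq:Psi} are the same equation. We replace the average over $j$ by an integral over a probability space of labels. The uniform measure on $\{1,\dots,N\}$ gives the system, and the law of the noise and data of one component gives the limit. The equation therefore has to be solved only once.

Second, no sign or cancellation is needed to compare two solutions. The nonlinearity is Lipschitz from $B=L^4\cap H^\theta$ to $H^{-1/2}$, for small $\theta>0$, with constant of order $K^2$, where $K$ is the size of its arguments (Lemma~\ref{lem:lip}). Gronwall's inequality then asks only that $\int K^4\,\dif t<\infty$. Since $H^{1/2}\subset B$, the $L^2$ energy bound gives exactly this. The same Lipschitz estimate yields local existence, uniqueness, the moments of the limit and the convergence. Also, $B$ is large enough that $h_i\in L^4_TB$. A change of the initial data thus only changes the argument of the nonlinearity, and produces no new terms.

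Third, the measure used to average the error need not be the one that defines the interaction. Putting half of its mass on the component $i$ controls that component and the empirical average in a single step.

\subsection{Large $N$ problems: background}
The large $N$ expansion of this model goes back to Wilson \cite{Wil73}, and its rigorous study to Kupiainen \cite{Kup80}. The approach through stochastic quantization began with \cite{SSZZ}, building on the scalar theory of \cite{DD03,MW17}; see \cite{Shen22} for a survey. The paper \cite{SSZZ} also has theorems on invariant measures and observables, which we do not discuss. For later work in that direction see \cite{DS26,Cz26}.

We keep four ideas from \cite{SSZZ}: the coercive quantity $\|\frac1N\sum_jY_j^2\|_{L^2}^2$, the use of an independent copy to define \eqref{eq:Psi}, the gain of $N^{-1/2}$ by orthogonality in a Hilbert space, and the passage to \eqref{eq:ms} by exchangeability and uniform integrability. We know of no other proof of Theorem~\ref{th:main}; the recent work \cite{CLL26} uses the result of \cite{SSZZ} as an input.

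Closest to our argument is the treatment of the hyperbolic model by Liu, Liu and Oh \cite{LLO}. They work with $\ell^2$-averaged norms and note that the energies of the system and of its limit are Hilbert-valued versions of the scalar energy. They prove convergence by iterating a local argument together with laws of large numbers. They also anticipate the rate $N^{-1/2}$, in $L^2(\Omega)$, for the parabolic model out of equilibrium. Theorem~\ref{th:conv} gives this rate in probability.

\subsection{Mean field limits}
Comparing a particle system with independent copies of its limit, driven by the same noises, is the classical coupling method; see Sznitman \cite{Szn91}. Reading the particle system as a McKean--Vlasov equation over $\{1,\dots,N\}$ is Tanaka's trick \cite{Tan84}. It was developed in pathwise settings in \cite{CL15,BCD20,CDFM20}, and for singular SPDEs by Bailleul and Moench \cite{BM23}. As in \cite{BCD20,BM23}, our enhanced noise depends on two labels. The Gronwall argument with a coefficient that is just integrable in time is modelled on the uniqueness proof for the two-dimensional Navier--Stokes equations \cite{LP59}; see \cite{AV24} for an abstract version.

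\subsection{Structure of the paper}
In Section~\ref{sec:uni} we solve the equation over an arbitrary space of labels, with bounds that do not depend on that space. Section~\ref{sec:mf} specializes this to \eqref{eq:Psi}, and Section~\ref{sec:conv} proves the convergence. Appendix~\ref{sec:not} lists the standard facts about function spaces that we use.

\section{Uniform in $N$ bounds on the dynamics}\label{sec:uni}

Fix $T>0$ and $\kappa\in(0,\frac12)$, and set
\[
\theta=\tfrac{1-2\kappa}{6}<\tfrac16,\qquad s=\min\{\kappa,\tfrac\theta2\},\qquad\gamma=\tfrac\kappa2+\theta<\tfrac14,\qquad B=L^4\cap H^\theta.
\]
For a probability space $(A,\rho)$ and a Banach space $E$ we write $E_\rho=L^2(\rho;E)$. Its elements are families $(u_a)_{a\in A}$. The energy space is
\[
\cE(\rho)=C_TL^2_\rho\cap L^2_TH^1_\rho,
\]
and we write $\cE$ when $A$ is a single point. By \eqref{eq:emb} and \eqref{eq:int},
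\begin{equation}\label{eq:lady}
\|u\|_{L^4_TB_\rho}\lesssim\|u\|_{L^4_TH^{1/2}_\rho}\leq\|u\|_{\cE(\rho)}.
\end{equation}
Implicit constants never depend on $(A,\rho)$ or on $N$.

\subsection{Renormalization}\label{sec:ren}
Let $Z_{i,\eps}$ be a mollification of $Z_i$ and let $c_\eps$ be its variance. We use the following classical fact; see \cite{DD03}, \cite[Section~5]{MW17} and \cite[Section~2]{TW18}. For every $p<\infty$, the fields
\[
Z_{i,\eps},\qquad Z_{i,\eps}^2-c_\eps,\qquad Z_{i,\eps}^3-3c_\eps Z_{i,\eps}
\]
converge in $L^p(\Omega;C_T\bC^{-s})$ as $\eps\to0$. The limits are $Z_i$, $\Wick{Z_i^2}$ and $\Wick{Z_i^3}$. For $i\neq j$, the products $\Wick{Z_iZ_j}$ and $\Wick{Z_iZ_j^2}$ are the limits of $Z_{i,\eps}Z_{j,\eps}$ and $Z_{i,\eps}(Z_{j,\eps}^2-c_\eps)$. These exist in the same sense, because $Z_\pm=(Z_i\pm Z_j)/\sqrt2$ are copies of $Z_i$ and
\[
\Wick{Z_iZ_j}=\tfrac12\big(\Wick{Z_+^2}-\Wick{Z_-^2}\big),\qquad
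\Wick{Z_iZ_j^2}=\tfrac{\sqrt2}{3}\big(\Wick{Z_+^3}+\Wick{Z_-^3}\big)-\tfrac13\Wick{Z_i^3}.
\]
When $m=0$ the zero Fourier mode has no stationary version. We then start it from $0$ and compute $c_\eps$ from the other modes. This adds a spatially constant Brownian motion to a stationary field, so the convergences above persist. No estimate below uses that the Wick products are centred.

We allow initial data $\phi_i=z_i+y_i$ with $z_i\in\bC^{-\kappa}$ and $y_i\in L^2$. In \eqref{eq:Y} we then take $h_i(t)=S_t(z_i-Z_i(0))$ and $Y_i(0)=y_i$. By \eqref{eq:heat},
\begin{equation}\label{eq:h}
\|h_i(t)\|_B\lesssim t^{-\gamma}\big(\|z_i\|_{\bC^{-\kappa}}+\|Z_i\|_{C_T\bC^{-s}}\big),\qquad\text{and}\quad t^{-\gamma}\in L^4(0,T).
\end{equation}
In \cite{SSZZ} the function $h_i$ is attached to $Z_i$ rather than to $Y_i$, and the Wick products of $Z_i+h_i$ are defined by the binomial formula. Expanding shows that the resulting equation for $Y_i$ is exactly \eqref{eq:Y}.

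\begin{definition}
An \emph{enhanced noise} over $(A,\rho)$ consists of measurable families $Z_a,Q_a,W_{ab},R_{ab}$ in $C_T\bC^{-s}$, indexed by $a,b\in A$, such that $M<\infty$. Here, with norms in $C_T\bC^{-s}$,
\begin{gather*}
M_{ab}=1+\|Z_a\|+\|Z_b\|+\|Q_b\|+\|W_{ab}\|+\|R_{ab}\|,\\
M_a^2=\int M_{ab}^2\,\rho(\dif b),\qquad M^2=\int M_a^2\,\rho(\dif a).
\end{gather*}
\end{definition}

Given an enhanced noise, put
\begin{gather*}
G_{ab}(u,w)=uw^2+w^2Z_a+2uwZ_b+uQ_b+2wW_{ab}+R_{ab},\\
F_a(U)=\int G_{ab}(U_a,U_b)\,\rho(\dif b).
\end{gather*}
The equation to be solved is
\begin{equation}\label{eq:abs}
\LL Y=-F(h+Y),\qquad Y(0)=y.
\end{equation}
The system \eqref{eq:Y} is the case where $\rho$ is the uniform measure $\rho_N$ on $\{1,\dots,N\}$ and
\begin{equation}\label{eq:EN}
Q_j=\Wick{Z_j^2},\qquad W_{ij}=\Wick{Z_iZ_j},\qquad R_{ij}=\Wick{Z_iZ_j^2}.
\end{equation}

\subsection{Product and heat estimates}
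For a function $f$ on $\T^2$ with values in a Hilbert space $\cH$, set
\[
[f]=\|f\|_{L^4(\T^2;\cH)}+\|f\|_{H^\theta(\T^2;\cH)}.
\]
For $\cH=\R$ this is $\|f\|_B$. For $\cH=L^2(\rho)$, Minkowski's inequality gives $[f]\lesssim\|f\|_{B_\rho}$.

\begin{lemma}\label{lem:prod}
Let $\sigma$ be a probability measure, let $\cH_1,\cH_2,\cH_3$ be Hilbert spaces, and let $\Pi:\cH_1\times\cH_2\times\cH_3\to L^2(\sigma)$ be trilinear with norm at most $1$. For $f_k:\T^2\to\cH_k$ put $f(x)=\Pi(f_1(x),f_2(x),f_3(x))$. Then for $\zeta\in\bC^{-s}_\sigma$,
\[
\int|\langle\zeta_a,f_a\rangle|\,\sigma(\dif a)\lesssim\|\zeta\|_{\bC^{-s}_\sigma}[f_1][f_2][f_3].
\]
\end{lemma}

\begin{proof}
Normalize $[f_k]=1$, and let $\delta_rf=f(\cdot-r)-f$. Write $\delta_rf$ as a sum of three terms, in each of which one factor is a difference. H\"older's inequality with exponents $(2,4,4)$ and \eqref{eq:int} give
\[
\|f\|_{L^1(\T^2;L^2(\sigma))}\lesssim1,\qquad\|\delta_rf\|_{L^1(\T^2;L^2(\sigma))}\lesssim|r|^\theta.
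\]
By Minkowski's inequality the same bounds hold in $L^2(\sigma;L^1)$. For $j\geq0$ we have $\Delta_jf=\int_{\R^2}4^j\chi(2^jr)\,\delta_rf\,\dif r$, where $\chi$ is a Schwartz function of mean zero. Hence $\|\Delta_jf\|_{L^2(\sigma;L^1)}\lesssim2^{-j\theta}$ for all $j\geq-1$. As $s<\theta$, summing over $j$ bounds $f$ in $L^2(\sigma;B^s_{1,1})$. We conclude by \eqref{eq:dual} and the Cauchy--Schwarz inequality.
\end{proof}

Take all spaces equal to $\R$, and let $f_3\in H^{1/2}\subset B$ be a test function. This gives the first of the scalar bounds
\begin{equation}\label{eq:scalar}
\|\zeta f_1f_2\|_{H^{-1/2}}\lesssim\|\zeta\|_{\bC^{-s}}\|f_1\|_B\|f_2\|_B,\qquad
\|f_1f_2f_3\|_{H^{-1/2}}\lesssim\|f_1\|_B\|f_2\|_B\|f_3\|_B.
\end{equation}
The second follows from $L^{4/3}\subset H^{-1/2}$. Any $f_k$ may be the constant $1$, so $F$ is well defined on $B_\rho$.

\begin{lemma}\label{lem:lip}
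Let $U,V\in B_\rho$ and $K=M+\|U\|_{B_\rho}+\|V\|_{B_\rho}$. For almost every $a$,
\begin{align}
\|F_a(U)-F_a(V)\|_{H^{-1/2}}&\lesssim K^2\|U_a-V_a\|_B+K\big(M_a+\|V_a\|_B\big)\|U-V\|_{B_\rho},\label{eq:lip}\\
\|F_a(U)\|_{H^{-1/2}}&\lesssim\big(M+\|U\|_{B_\rho}\big)^2\big(M_a+\|U_a\|_B\big).\label{eq:growth}
\end{align}
Consequently
\begin{equation}\label{eq:lip2}
\|F(U)-F(V)\|_{H^{-1/2}_\rho}\lesssim K^2\|U-V\|_{B_\rho},\qquad\|F(U)\|_{H^{-1/2}_\rho}\lesssim\big(M+\|U\|_{B_\rho}\big)^3.
\end{equation}
\end{lemma}

\begin{proof}
The difference $G_{ab}(U_a,U_b)-G_{ab}(V_a,V_b)$ equals
\[
(U_a-V_a)\big(U_b^2+2U_bZ_b+Q_b\big)+(U_b-V_b)\big((U_b+V_b)(V_a+Z_a)+2V_aZ_b+2W_{ab}\big).
\]
Apply \eqref{eq:scalar} to each product, and integrate in $b$ using the Cauchy--Schwarz inequality and $K\geq1$. This gives \eqref{eq:lip}. Taking $V=0$ and using $\|F_a(0)\|_{H^{-1/2}}\lesssim M_a$ gives \eqref{eq:growth}. Taking $L^2(\rho)$ norms in $a$ gives \eqref{eq:lip2}.
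\end{proof}

The next lemma holds on any subinterval of $[0,T]$, with the same constant.

\begin{lemma}\label{lem:heat}
Let $u$ solve $\LL u=f$ with $u(0)\in L^2_\rho$ and $f\in L^{4/3}_TH^{-1/2}_\rho$. Then $u\in\cE(\rho)$, and
\begin{equation}\label{eq:id}
\frac12\frac{\dif}{\dif t}\|u\|_{L^2_\rho}^2+\|\nabla u\|_{L^2_\rho}^2+m\|u\|_{L^2_\rho}^2=\int\langle f_a,u_a\rangle\,\rho(\dif a)
\end{equation}
in integrated form. If moreover $\|f\|_{H^{-1/2}_\rho}\leq K^2\|u\|_{H^{1/2}_\rho}+g$ almost everywhere, with $K\in L^4_T$ and $0\leq g\in L^{4/3}_T$, then
\begin{equation}\label{eq:gron}
\|u\|_{\cE(\rho)}\lesssim\exp\big(\|K\|_{L^4_T}^4\big)\big(\|u(0)\|_{L^2_\rho}+\|g\|_{L^{4/3}_T}\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u\in\cE(\rho)$ and that \eqref{eq:id} holds. By \eqref{eq:int},
\[
2K^2\|u\|_{H^{1/2}_\rho}^2\leq\|u\|_{H^1_\rho}^2+K^4\|u\|_{L^2_\rho}^2,
\]
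and so
\[
\frac{\dif}{\dif t}\|u\|_{L^2_\rho}^2+\|u\|_{H^1_\rho}^2\leq(2+K^4)\|u\|_{L^2_\rho}^2+2g\|u\|_{H^{1/2}_\rho}.
\]
Gronwall's inequality and \eqref{eq:lady} give
\[
\|u\|_{\cE(\rho)}^2\lesssim\exp\big(\|K\|_{L^4_T}^4\big)\big(\|u(0)\|_{L^2_\rho}^2+\|g\|_{L^{4/3}_T}\|u\|_{\cE(\rho)}\big),
\]
which implies \eqref{eq:gron}.

Our supposition is clearly true for the truncations of $u$ to finitely many Fourier modes. Apply \eqref{eq:gron} to their differences, with $K=0$ and $g$ the norm of the forcing. This shows that the truncations are Cauchy in $\cE(\rho)$. Hence $u\in\cE(\rho)$, and \eqref{eq:id} passes to the limit by \eqref{eq:lady}.
\end{proof}

\subsection{Uniform estimate and global solutions}

\begin{proposition}\label{prop:global}
For every enhanced noise over $(A,\rho)$, every $h\in L^4_TB_\rho$ and every $y\in L^2_\rho$, equation \eqref{eq:abs} has exactly one solution $Y\in\cE(\rho)$. It satisfies
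\begin{equation}\label{eq:apriori}
\|Y\|_{\cE(\rho)}^2\lesssim\|y\|_{L^2_\rho}^2+\|h\|_{L^4_TB_\rho}^4+M^8.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:lady} and \eqref{eq:lip2}, $F(h+Y)\in L^{4/3}_TH^{-1/2}_\rho$ whenever $Y\in\cE(\rho)$. So Lemma~\ref{lem:heat} applies to solutions and to their differences.

\Step{1}{Local existence and uniqueness}
Uniqueness follows from \eqref{eq:lip2} and \eqref{eq:gron} with $g=0$. To solve from a datum $y_0\in L^2_\rho$ at time $t_0<T$, let $I=[t_0,t_0+\tau]$ and
\[
w=h+S_{\cdot-t_0}y_0,\qquad\delta=M\tau^{1/4}+\|w\|_{L^4(I;B_\rho)}.
\]
Then $\delta\to0$ as $\tau\to0$. Consider the map $u\mapsto-\int_{t_0}^tS_{t-r}F(w+u)(r)\,\dif r$ on the ball of radius $\delta$ in the energy space over $I$. By \eqref{eq:lip2} and \eqref{eq:gron} with $K=0$, its values have norm $O(\delta^3)$ and its Lipschitz constant is $O(\delta^2)$. For small $\tau$ it has a fixed point $u$, and $Y=S_{\cdot-t_0}y_0+u$ is a solution on $I$.

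\Step{2}{Energy bound}
Let $Y$ be a solution on some interval $[0,t_1]$, and let $U=h+Y$. View $U$ and $Y$ as functions on $\T^2$ with values in $L^2(\rho)$, whose scalar product and norm we denote by $\cdot$ and $|\cdot|$. Then
\begin{align*}
\int\langle F_a(U),Y_a\rangle\,\rho(\dif a)&=\int_{\T^2}|U|^2\,U\cdot Y\,\dif x+J,\\
J&=\int\Big(\langle Z_a,|U|^2Y_a\rangle+2\langle Z_a,(U\cdot Y)U_a\rangle+\langle Q_a,U\cdot Y\rangle\Big)\rho(\dif a)\\
&\quad+\iint\Big(2\langle W_{ab},Y_aU_b\rangle+\langle R_{ab},Y_a\rangle\Big)\rho(\dif a)\rho(\dif b).
\end{align*}
Young's inequality gives $|U|^2\,U\cdot Y\geq\frac12|Y|^4-C|h|^4$ pointwise. To $J$ we apply Lemma~\ref{lem:prod}, filling unused arguments with the constant $1$. For the first three terms we take $\sigma=\rho$ and $\Pi(f_1,f_2,f_3)=(f_1\cdot f_2)f_3$. For the last two we take $\sigma=\rho\otimes\rho$ and $\Pi(f_1,f_2,c)=c\,f_1\otimes f_2$ with $c\in\R$. The result is
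\[
|J|\lesssim M\big(1+[h]+[Y]\big)^3.
\]
Put $\cD=1+\|\nabla Y\|_{L^2_\rho}^2+\int_{\T^2}|Y|^4\,\dif x$. Then $\|Y\|_{L^2_\rho}\lesssim\|Y\|_{L^4(\T^2;L^2(\rho))}\leq\cD^{1/4}$ and $\|Y\|_{H^1_\rho}\lesssim\cD^{1/2}$. Interpolation gives $[Y]\lesssim\cD^{(1+\theta)/4}\leq\cD^{7/24}$, and therefore
\[
|J|\leq CM\big([h]^3+\cD^{7/8}\big)\leq\tfrac14\cD+C\big([h]^4+M^8\big).
\]
Inserting these bounds in \eqref{eq:id}, we find
\[
\frac12\frac{\dif}{\dif t}\|Y\|_{L^2_\rho}^2+\frac14\cD\lesssim\|h\|_{B_\rho}^4+M^8.
\]
Integration gives \eqref{eq:apriori} on $[0,t_1]$.

\Step{3}{Continuation}
Let $t_*\leq T$ be the supremum of the times up to which a solution exists. By Step~2, $F(h+Y)\in L^{4/3}(0,t_*;H^{-1/2}_\rho)$. By Lemma~\ref{lem:heat}, $Y$ is then a solution on the closed interval $[0,t_*]$. Step~1 rules out $t_*<T$.
\end{proof}

Since $F$ is affine in the enhanced noise, \eqref{eq:scalar}, \eqref{eq:lip2}, \eqref{eq:gron} and \eqref{eq:apriori} also show that $Y$ depends continuously on the noise, $h$ and $y$. In particular it is measurable when these are random.

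For the enhanced noise \eqref{eq:EN}, Jensen's inequality shows that all moments of $M$ and $M_i$ are bounded uniformly in $N$ and $i$. Proposition~\ref{prop:global} and \eqref{eq:h} give the following.

\begin{corollary}\label{cor:N}
For initial data $\phi_j^N=z_j^N+y_j^N\in\bC^{-\kappa}+L^2$, the system \eqref{eq:Y} has almost surely a unique solution $Y^N\in\cE^N$, and
\begin{equation}\label{eq:unif}
\|Y^N\|_{\cE(\rho_N)}^2\lesssim\frac1N\sum_{j=1}^N\|y_j^N\|_{L^2}^2+\Big(\frac1N\sum_{j=1}^N\|z_j^N\|_{\bC^{-\kappa}}^2\Big)^2+M^8.
\end{equation}
\end{corollary}

\section{Global solvability of the mean-field equation}\label{sec:mf}

Let $\psi_i=z_i+\eta_i$, where the pairs $(z_i,\eta_i)$ are i.i.d.\ and
\begin{equation}\label{eq:data}
\E\|z_1\|_{\bC^{-\kappa}}^4+\E\|\eta_1\|_{L^2}^4<\infty.
\end{equation}
The labels $\alpha_i=(\xi_i,z_i,\eta_i)$ are i.i.d. In this section $A$ is their state space and $\rho$ is their law. The limits in Section~\ref{sec:ren} define measurable functions on $A$ and $A\times A$ such that, almost surely and for $i\neq j$,
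\begin{equation}\label{eq:Einf}
Z_{\alpha_i}=Z_i,\qquad Q_{\alpha_i}=\Wick{Z_i^2},\qquad W_{\alpha_i\alpha_j}=\Wick{Z_iZ_j},\qquad R_{\alpha_i\alpha_j}=\Wick{Z_iZ_j^2}.
\end{equation}
They form an enhanced noise over $(A,\rho)$, and $a\mapsto M_a$ has moments of every order.

We say that $\Psi_i$ solves \eqref{eq:Psi} if $\Psi_i=Z_i+V_i$, where $V_i=h_i+X_i$ with $h_i(t)=S_t(z_i-Z_i(0))$, and $X_i\in L^2(\Omega;\cE)$ satisfies
\begin{equation}\label{eq:X}
\LL X_i=-\bar\E\big[G_{\alpha_i\bar\alpha_i}(V_i,\bar V_i)\big],\qquad X_i(0)=\eta_i.
\end{equation}
Here $(\bar\alpha_i,\bar V_i)$ is an independent copy of $(\alpha_i,V_i)$, and $\bar\E$ integrates over that copy only. For $m>0$ the terms containing $Q$ and $R$ average to zero, and the right-hand side is
\[
-\E[V_i^2](V_i+Z_i)-2\E[V_iZ_i]V_i-2\bar\E\big[\bar V_i\,\Wick{Z_i\bar Z_i}\big].
\]
This is $-\E[\Psi_i^2-Z_i^2]\Psi_i$, with the singular product $\E[V_iZ_i]Z_i$ read as a conditional expectation, as in \cite[Section~3]{SSZZ}. The solution constructed there has its remainder in $L^2(\Omega;\cE)$, so it coincides with ours.

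\begin{theorem}\label{th:mf}
Under \eqref{eq:data}, equation \eqref{eq:X} has a unique solution $X_i\in L^2(\Omega;\cE)$. It is a measurable function of $\alpha_i$, the same for every $i$, and
\begin{equation}\label{eq:mom}
\E\|X_i\|_{\cE}^4+\E\|V_i\|_{L^4_TB}^4<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{eq:X} is \eqref{eq:abs} over $(\Omega,\PP)$, with the noise \eqref{eq:Einf} pulled back by $\alpha_i$. Since $L^2(\Omega;\cE)\subset\cE(\PP)$, uniqueness follows from Proposition~\ref{prop:global}.

For existence, regard $h$ and $\eta$ as functions on $A$. By \eqref{eq:h} we have $h\in L^4_TB_\rho$. Let $X\in\cE(\rho)$ be the solution of \eqref{eq:abs} over $(A,\rho)$ with $y=\eta$, and put $K=M+\|h+X\|_{B_\rho}$. This function belongs to $L^4_T$ and does not depend on the label. By Fubini's theorem, for almost every $a$ the component $X_a$ solves a scalar heat equation with forcing $-F_a(h+X)\in L^{4/3}_TH^{-1/2}$. By \eqref{eq:growth},
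\[
\|F_a(h+X)\|_{H^{-1/2}}\lesssim K^2\|X_a\|_{H^{1/2}}+K^2\big(M_a+\|h_a\|_B\big).
\]
The scalar case of Lemma~\ref{lem:heat} now gives
\[
\|X_a\|_{\cE}\leq C_K\big(\|\eta_a\|_{L^2}+M_a+\|h_a\|_{L^4_TB}\big),
\]
with $C_K$ independent of $a$. The right-hand side is in $L^4(\rho)$, by \eqref{eq:h} and \eqref{eq:data}. Thus $X_i=X_{\alpha_i}$ solves \eqref{eq:X} and satisfies \eqref{eq:mom}.
\end{proof}

\section{Large $N$ limit of the dynamics}\label{sec:conv}

We compare the solution $Y^N$ of Corollary~\ref{cor:N} with the i.i.d.\ processes $X_j$ of Theorem~\ref{th:mf}. From now on $F$, $G_{jk}$, $M_{jk}$, $M_j$ and $M$ refer to the enhanced noise \eqref{eq:EN} over $\rho_N$. We write $h_j^N(t)=S_t(z_j^N-Z_j(0))$, $U_j=h_j^N+Y_j^N$ and $v_j=Y_j^N-X_j$, so that
\begin{equation}\label{eq:diff}
\Phi_j^N-\Psi_j=U_j-V_j=v_j+S_t(z_j^N-z_j).
\end{equation}

\begin{assumption}\label{ass}
The initial data are $\phi_j^N=z_j^N+y_j^N$ and $\psi_j=z_j+\eta_j$. The pairs $(z_j,\eta_j)$ are i.i.d.\ and satisfy \eqref{eq:data}. The quantities
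\[
d_j^N=\|z_j^N-z_j\|_{\bC^{-\kappa}}+\|y_j^N-\eta_j\|_{L^2}\quad(j\text{ fixed}),\qquad d^N=\Big(\frac1N\sum_{j=1}^N(d_j^N)^2\Big)^{1/2}
\]
tend to zero in probability.
\end{assumption}

\begin{theorem}\label{th:conv}
Under Assumption~\ref{ass}, for each $i$ there is a tight sequence of random variables $(\Theta_N)_{N\geq i}$ such that
\begin{equation}\label{eq:rate}
\|v_i\|_{\cE}+\|v\|_{\cE(\rho_N)}\leq\Theta_N\big(d_i^N+d^N+N^{-1/2}\big).
\end{equation}
In particular $\Phi_i^N\to\Psi_i$ in probability in $C_T\bC^{-1}$. Suppose in addition that $(z_j^N,y_j^N,z_j,\eta_j)_{j=1}^N$ is exchangeable for each $N$, and that
\begin{equation}\label{eq:conv0}
\E\|z_1^N-z_1\|_{\bC^{-\kappa}}^4+\E\|y_1^N-\eta_1\|_{L^2}^2\to0.
\end{equation}
Then \eqref{eq:ms} holds for $0<t\leq T$.
\end{theorem}

Theorem~\ref{th:main} follows by taking $z_j^N=\phi_j^N$, $z_j=\psi_j$ and $y_j^N=\eta_j=0$. Its well-posedness assertions are Corollary~\ref{cor:N} and Theorem~\ref{th:mf}, as $T$ is arbitrary.

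\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $\sigma=\frac12(\rho_N+\delta_i)$, where $\delta_i$ is the Dirac mass at $i$. The $L^2(\sigma)$ norm of a family is comparable to the sum of its $L^2(\rho_N)$ norm and the norm of its $i$-th member. Constants in this proof may depend on the law of $\alpha_1$.

\Step{1}{The limit almost solves the system}
Write $g_{jk}=G_{jk}(V_j,V_k)$. By \eqref{eq:Einf} and Theorem~\ref{th:mf}, equation \eqref{eq:X} reads $\LL X_j=-\bar g_j$, where $\bar g_j=\E[g_{jk}\mid\alpha_j]$ for any $k\neq j$. Hence
\[
\LL X=-F(V)+e,\qquad e_j=\frac1N\sum_{k=1}^N(g_{jk}-\bar g_j).
\]
We claim that
\begin{equation}\label{eq:lln}
\E\int_0^T\|e\|_{H^{-1/2}_\sigma}^{4/3}\,\dif t\lesssim N^{-2/3}.
\end{equation}
Put
\[
\Gamma_j(t)=1+\|V_j(t)\|_B+\|Z_j\|_{C_T\bC^{-s}}+\|Q_j\|_{C_T\bC^{-s}},\qquad\lambda(t)=\big(\E\,\Gamma_1(t)^4\big)^{1/4}.
\]
Then $\lambda\geq1$, and $\lambda\in L^4_T$ by \eqref{eq:mom}. Fix $t$ with $\lambda(t)<\infty$, and let $\|\cdot\|$ denote the $H^{-1/2}$ norm. By \eqref{eq:scalar}, $\|g_{jk}\|\lesssim\Gamma_j\Gamma_k^2+M_{jk}\Gamma_k$. The $\Gamma_j$ are independent and $M_{jk}$ has all moments, so
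\[
\E\|\bar g_j\|^2\leq\E\|g_{jk}\|^2\lesssim\lambda^6\quad(k\neq j),\qquad\E\|g_{jj}\|^{4/3}\lesssim\lambda^4.
\]
Separate the diagonal term by writing $e_j=e_j'+g_{jj}/N$. Given $\alpha_j$, the variables $g_{jk}-\bar g_j$ with $k\neq j$ are independent and centred in the Hilbert space $H^{-1/2}$. Therefore $\E\|e_j'\|^2\lesssim\lambda^6/N$, and Jensen's inequality gives
\[
\E\|e'\|_{H^{-1/2}_\sigma}^{4/3}\lesssim N^{-2/3}\lambda^4.
\]
For the diagonal terms, subadditivity of $x\mapsto x^{2/3}$ gives
\[
\E\Big(\sum_{j=1}^N\sigma(\{j\})\frac{\|g_{jj}\|^2}{N^2}\Big)^{2/3}\lesssim N^{-4/3}\lambda^4\sum_{j=1}^N\sigma(\{j\})^{2/3}\lesssim N^{-1}\lambda^4.
\]
Integration in $t$ proves \eqref{eq:lln}.

\Step{2}{Convergence in probability}
The difference solves $\LL v=F(V)-F(U)-e$. Put
\[
K=M+M_i+\|U\|_{B_{\rho_N}}+\|V\|_{B_{\rho_N}}+\|V_i\|_B.
\]
Take the $L^2(\sigma)$ norm of \eqref{eq:lip}, and use $\rho_N\leq2\sigma$, \eqref{eq:diff} and \eqref{eq:heat}. This gives
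\[
\|F(U)-F(V)\|_{H^{-1/2}_\sigma}\lesssim K^2\|U-V\|_{B_\sigma}\lesssim K^2\|v\|_{H^{1/2}_\sigma}+K^2t^{-\gamma}(d_i^N+d^N).
\]
Lemma~\ref{lem:heat}, applied with the measure $\sigma$, yields
\[
\|v\|_{\cE(\sigma)}\lesssim\exp\big(C\|K\|_{L^4_T}^4\big)\Big(d_i^N+d^N+\|e\|_{L^{4/3}_TH^{-1/2}_\sigma}\Big).
\]
By \eqref{eq:lln}, the variables $N^{1/2}\|e\|_{L^{4/3}_TH^{-1/2}_\sigma}$ are tight. So \eqref{eq:rate} follows once $\|K\|_{L^4_T}$ is tight.

The terms $M$ and $M_i$ have bounded moments. The two terms containing $V$ have bounded fourth moments in $L^4_T$, by \eqref{eq:mom} and Jensen's inequality. By \eqref{eq:lady}, \eqref{eq:h} and \eqref{eq:unif}, $\|U\|_{L^4_TB_{\rho_N}}$ is at most a fixed polynomial in $M$ and
\[
\frac1N\sum_{j=1}^N\big(\|z_j^N\|_{\bC^{-\kappa}}^2+\|y_j^N\|_{L^2}^2\big)\leq2(d^N)^2+\frac2N\sum_{j=1}^N\big(\|z_j\|_{\bC^{-\kappa}}^2+\|\eta_j\|_{L^2}^2\big),
\]
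which is tight. This proves \eqref{eq:rate}. Convergence in $C_T\bC^{-1}$ follows from \eqref{eq:diff}, \eqref{eq:heat} and $L^2\subset\bC^{-1}$.

\Step{3}{Convergence in mean square}
By \eqref{eq:unif} and Jensen's inequality,
\[
\|v\|_{\cE(\rho_N)}^2\lesssim M^8+\frac1N\sum_{j=1}^N\Big(\|y_j^N\|_{L^2}^2+\|z_j^N\|_{\bC^{-\kappa}}^4+\|X_j\|_{\cE}^2\Big).
\]
The summands have the same law by exchangeability, and the first one converges in $L^1(\Omega)$ by \eqref{eq:conv0}. For large $N$ they therefore form a uniformly integrable family, and so do their averages. Also, $M^8$ is bounded in $L^2(\Omega)$. Hence \eqref{eq:rate} improves to $\E\|v\|_{\cE(\rho_N)}^2\to0$.

The data are independent of the noises, so the two are jointly exchangeable. By uniqueness, permuting them permutes the $v_j$. It follows that
\[
\E\|v_i(t)\|_{L^2}^2=\E\|v(t)\|_{L^2_{\rho_N}}^2\to0.
\]
Finally, $\E\|S_t(z_i^N-z_i)\|_{L^2}^2\lesssim t^{-2\gamma}\E\|z_1^N-z_1\|_{\bC^{-\kappa}}^2\to0$. Together with \eqref{eq:diff}, this proves \eqref{eq:ms}.
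\end{proof}

\appendix
\section{Notations and Besov spaces}\label{sec:not}

The notation $a\lesssim b$ means $a\leq Cb$. Unless stated otherwise, $C$ depends only on $T$, $m$ and $\kappa$. We abbreviate $C_TE=C([0,T];E)$ and $L^p_TE=L^p(0,T;E)$, and an intersection of spaces carries the sum of their norms. With $(\Delta_j)_{j\geq-1}$ the Littlewood--Paley blocks on $\T^2$,
\[
\|f\|_{\bC^\alpha}=\sup_j2^{j\alpha}\|\Delta_jf\|_{L^\infty},\qquad\|f\|_{B^\alpha_{1,1}}=\sum_j2^{j\alpha}\|\Delta_jf\|_{L^1},
\]
and the corresponding spaces are the completions of the smooth functions. The Sobolev norms are $\|f\|_{H^\alpha}=\|(1-\Delta)^{\alpha/2}f\|_{L^2}$.

The following facts are standard; see \cite[Chapters~1 and~2]{BCD11} and \cite[Section~3]{MW17}. The Sobolev and Besov embeddings give
\begin{equation}\label{eq:emb}
H^{1/2}\subset B,\qquad L^{4/3}\subset H^{-1/2},\qquad\bC^{2\theta}\subset B,\qquad L^2\subset\bC^{-1}.
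\end{equation}
For $0<t\leq T$, the smoothing of the heat flow gives
\begin{equation}\label{eq:heat}
\|S_tz\|_{\bC^{-\kappa}}\lesssim\|z\|_{\bC^{-\kappa}},\qquad\|S_tz\|_B\lesssim\|S_tz\|_{\bC^{2\theta}}\lesssim t^{-\gamma}\|z\|_{\bC^{-\kappa}}.
\end{equation}
The $L^2$ pairing extends continuously, with
\begin{equation}\label{eq:dual}
|\langle\zeta,f\rangle|\lesssim\|\zeta\|_{\bC^{-s}}\|f\|_{B^s_{1,1}}.
\end{equation}
Finally, let $f$ take values in any Hilbert space and let $0\leq\alpha\leq1$. Plancherel's theorem gives
\begin{equation}\label{eq:int}
\|f\|_{H^\alpha}\leq\|f\|_{L^2}^{1-\alpha}\|f\|_{H^1}^\alpha,\qquad\|f(\cdot-r)-f\|_{L^2}\lesssim|r|^\alpha\|f\|_{H^\alpha}\quad(r\in\R^2).
\end{equation}
These apply to $H^\alpha_\rho=H^\alpha(\T^2;L^2(\rho))$.

\end{document}
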